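\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
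\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\title{Minimax Rates for Nonparametric\\ Vector Quantile Autoregression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vector quantile autoregression forecasts a $d$-dimensional time series through the center-outward quantiles of its next observation. For a series of length $T$, Gonz\'alez-Sanz, Hallin, and Yao bounded the squared error of such forecasts, away from the median, by $T^{-2/(d+4)}$ for $d<4$ and $T^{-1/d}$ for $d>4$. We determine the minimax rate, for every H\"older smoothness and every autoregressive order. At their smoothness it is $T^{-4/(d+4)}$ for $d<4$, $T^{-1/2}\log T$ for $d=4$, and $T^{-3/(d+2)}$ for $d>4$. The median need not be excluded, and the error may be integrated over the whole unit ball if the convex support has a $C^{1,1}$ boundary. The proof rests on two deterministic results. First, the center-outward median is a single point in every dimension, and the quantile function has a singularity of exact order $|u|^{1/d}$ there. Second, despite this singularity, the quantile function is Lipschitz stable under Wasserstein perturbations of the distribution.
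\end{abstract}

\section{Introduction}
A forecast is most useful when it describes the whole distribution of the next observation. For univariate series, this is what quantile autoregression does \citep{KX}. In dimension $d\ge2$, the role of quantiles can be played by the \emph{center-outward quantile function} of \citet{CGHH} and \citet{HBCM}, the optimal transport map from the spherical uniform distribution $\mu_d$ to the distribution under study. Transport-based quantiles were brought to regression by \citet{CCG} and \citet{BGH22}, and to time series by \citet{GHY}, hereafter GHY.

GHY estimate the transition law of a stationary Markov process by Nadaraya--Watson weights and transport a discretization of $\mu_d$ to that estimate. Their main quantitative result, Theorem~3.4, bounds the squared $L^2$ error on compact subsets of the punctured unit ball. They do not expect the bound to be sharp, and they name two obstacles: the discretization of $\mu_d$, and the singularity of its density at the origin.

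Sharp rates are known in related problems. For unconditional transport maps, see \citet{HR}, \citet{DGS}, \citet{MBNW}, and \citet{BM}. For conditional maps, \citet{PMK} obtain minimax rates with independent observations, a uniform reference measure on a cube, and smoothness at most one in the covariate, measured in Wasserstein distance. The sharp bounds in these papers require a Lipschitz transport map. The center-outward quantile function of a bounded density is never Lipschitz, since it sends a ball of radius $r$ onto a set of probability $r$. For the reference measure $\mu_d$ and arbitrary compactly supported targets, \citet{LM} prove H\"older stability, which does not lead to sharp rates. \citet{TY} obtain minimax rates, up to logarithms, for conditional distributions rather than maps.

The behavior of center-outward quantiles at the origin has itself remained unclear. They are continuous away from the origin \citep{Fig18,BGH20,BG}, and the median is a single point when $d=2$; see also \citet{DS} for the planar Monge--Amp\`ere equation involved. In higher dimension, $\mu_d$ is not doubling in the sense required by Caffarelli's theory \citep{BG}, and GHY allow for a set-valued median.

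This paper settles the behavior at the origin, deduces a Lipschitz stability inequality, and uses it to find the minimax rate of vector quantile autoregression. In the setting of GHY (order one, two derivatives), with optimized bandwidths and a sufficiently fine grid, the squared errors compare as follows.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}\hline
 & $d=2$ & $d=3$ & $d=4$ & $d\ge5$\\ \hline
GHY, Theorem 3.4 & $T^{-1/3}$ & $T^{-2/7}$ & $T^{-1/4}\sqrt{\log T}$ & $T^{-1/d}$\\
Their estimator, Theorem~\ref{thm:NW} & $(\log T/T)^{2/3}$ & $T^{-4/9}$ & $T^{-1/3}$ & $T^{-4/(3d)}$\\
Minimax rate, Theorem~\ref{thm:minimax} & $T^{-2/3}$ & $T^{-4/7}$ & $T^{-1/2}\log T$ & $T^{-3/(d+2)}$\\ \hline
\end{tabular}
\end{center}
The last two rows hold in expectation, include the median, and require less mixing than the first. They hold on the whole unit ball if the support has a $C^{1,1}$ boundary, and on every smaller ball if the support is merely convex. On the whole ball and for a merely convex support, we obtain the optimal exponent but not the exact order.

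\paragraph{Outline of the paper.} Section~\ref{sec:pop} contains the regularity and stability results for population quantiles. Section~\ref{sec:est} defines the estimators and gives their rates and the matching lower bound. The proofs are in the appendix.

\section{Center-Outward Quantiles}\label{sec:pop}
\subsection{Quantile functions}
Throughout, $d\ge2$, $B_r$ is the open ball of radius $r$ about the origin, and $\B\coloneqq B_1$. The spherical uniform $\mu_d$ is the distribution on $\B$ with density $a_d|u|^{1-d}$, where $a_d$ is a normalizing constant. We write $W_q$ for the Wasserstein distance of order $q$.

Fix a bounded open convex set $\Omega\subset\R^d$. For a probability measure $\rP$ on $\overline\Omega$, there is a continuous convex function $\varphi$ on $\overline{\B}$, unique up to a constant, whose gradient pushes $\mu_d$ forward to $\rP$ \citep{McC}. Its subgradients at points of $\B$ lie in $\overline\Omega$. Let $\psi(y)\coloneqq\max_{|u|\le1}\{u\cdot y-\varphi(u)\}$. The center-outward \emph{quantile function}, \emph{distribution function}, and \emph{median} of $\rP$ are $\Q\coloneqq\nabla\varphi$, $\F\coloneqq\nabla\psi$, and the set $\partial\varphi(0)$.

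For $\alpha=\alpha_0+\alpha_1$, with $\alpha_0\geq 0$ an integer and $0<\alpha_1\le1$, the $C^\alpha$ norm is the largest of the sup norms of the derivatives of order at most $\alpha_0$ and the $\alpha_1$-H\"older seminorms of those of order $\alpha_0$.

\begin{definition}
For $\alpha>0$ and $L\ge1$, let $\cP=\cP(\Omega,\alpha,L)$ be the class of distributions on $\Omega$ whose density satisfies $L^{-1}\le p\le L$ and $\|p\|_{C^\alpha(\Omega)}\le L$. Call $\tau$ \emph{admissible} if $0<\tau<1$, or if $\tau=1$ and $\partial\Omega$ is of class $C^{1,1}$.
\end{definition}

The constants $c$ and $C$, and those implicit in $\lesssim$ and $\asymp$, depend on fixed parameters such as $\Omega,\alpha,L,\tau,\eps$, and not on the distributions or the sample size. Symmetric matrices are compared as quadratic forms.

\subsection{Regularity at the median}
\begin{theorem}\label{thm:reg}
Let $\rP$ be a distribution on $\Omega$ with a density satisfying $L^{-1}\le p\le L$.
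\begin{enumerate}
\item[(i)] The median of $\rP$ is a single point, and $\Q$ is a homeomorphism from $\B$ onto $\Omega$.
\item[(ii)] If $\rP\in\cP$ and $\tau$ is admissible, then, for $0<|u|<\tau$,
\[
|\Q(u)-\Q(0)|\asymp|u|^{1/d}\qquad\text{and}\qquad D^2\varphi(u)\asymp|u|^{1/d-1}\,\mathrm I .
\]
\end{enumerate}
\end{theorem}

Thus every $\rP\in\cP$ behaves near its median like the uniform distribution on $\B$, for which $\Q(u)=|u|^{1/d-1}u$.

\begin{remark}
The proof starts from a version of the monotonicity formula of \citet{CT}. Their assumptions exclude $\mu_d$, so we derive the version we need directly. We combine it with an estimate of the $\mu_d$-measure of slabs and with a reflection argument, suggested by the treatment of the entropy point in \citet{GN}.
\end{remark}

\subsection{Stability}
\begin{theorem}\label{thm:stab}
Let $\rP\in\cP$, let $\widetilde\rP$ be any probability measure on $\overline\Omega$, and let $\Q$ and $\widetilde\Q$ be their center-outward quantile functions.
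\begin{enumerate}
\item[(i)] If $\partial\Omega$ is $C^{1,1}$, then
$W_2(\widetilde\rP,\rP)\le\|\widetilde\Q-\Q\|_{L^2(\mu_d)}\lesssim W_2(\widetilde\rP,\rP)$.
\item[(ii)] There is $q\in[2,\infty)$, depending only on $\cP$, such that, for every admissible $\tau$,
\[
\int_{\tau\B}|\widetilde\Q-\Q|^2\dd\mu_d\lesssim W_q^2(\widetilde\rP,\rP).
\]
\item[(iii)] For every $\eps\in(0,1)$, $\|\widetilde\Q-\Q\|_{L^2(\mu_d)}\lesssim W_2(\widetilde\rP,\rP)^{1-\eps}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is the inequality that \citet{MBNW} prove for potentials with Hessian bounded above and below. Given Theorem~\ref{thm:reg}, their argument only controls the error with a weight of order $|u|^{1-1/d}$, which vanishes at the median. We remove the weight by an iteration over scales, in the spirit of \citet{GO}. The gain at each scale comes from the trace inequality behind the convexity of entropy along generalized geodesics \citep[Chapter~9]{AGS}.
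\end{remark}

\section{Estimation and Prediction}\label{sec:est}
\subsection{Empirical prediction quantiles}
Let $\mathbf X=\{X_t\mid t\in\mathbb Z\}$ be a strictly stationary Markov process of order $\ell$ in $\R^d$. Put $m\coloneqq\ell d$ and $Z_t\coloneqq(X_t,\dots,X_{t-\ell+1})\in\R^m$. We observe $(Z_t,X_{t+1})$ for $t=1,\dots,T$. Let $\rP_x$ be the law of $X_{t+1}$ given $Z_t=x$, and $\Q(\cdot|x)$ its center-outward quantile function. The current value $x$ ranges over a bounded open convex set $\cN\subset\R^m$, which may be a small ball. Fix $\alpha,\beta>0$.

\begin{assumption}\label{ass:smooth}
(Regularity) For $x\in\cN$, $\rP_x\in\cP(\Omega,\alpha,L)$. Its density $p(\cdot|x)$ satisfies $\|p(y|\cdot)\|_{C^\beta(\cN)}\le L$ for every $y\in\Omega$.
\end{assumption}

\begin{assumption}\label{ass:design}
(Dependence) On $\cN$, $Z_1$ has a density with $L^{-1}\le p_1\le L$. For every $T$ and every bounded measurable $f$ vanishing outside $\cN$,
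$\operatorname{Var}\big(\sum_{t=1}^Tf(Z_t)\big)\le LT\,\E f(Z_1)^2$.
\end{assumption}

Denote by $\mathcal M$ the class of processes satisfying both assumptions.

\begin{remark}
The proof of Theorem~3.4 of GHY takes the joint density of $(X_1,X_2)$ to be $C^{1,1}$ and expands it in the conditioning variable at each fixed value of the response. This corresponds to $\ell=1$ and $\alpha=\beta=2$, with a support that does not move with $x$. The variance bound holds whenever the maximal correlations of $\mathbf X$ are summable. It therefore follows from the operator norm condition under which GHY obtain rates, and also from the weaker geometric ergodicity under which they obtain consistency.
\end{remark}

We consider two estimators of $\rP_x$. The first is that of GHY,
\[
\widehat\rP^{\rm NW}_x\coloneqq\frac{\sum_{t}K((Z_t-x)/h)\,\delta_{X_{t+1}}}{\sum_tK((Z_t-x)/h)} .
\]
Denote its quantile function by $\widehat\Q^{\rm NW}_T(\cdot|x)$, set to zero if the denominator vanishes.

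The second also smooths the response, with a different bandwidth at each resolution level. Fix a bi-Lipschitz homeomorphism of $\R^d$ mapping $(0,1)^d$ onto $\Omega$, for instance a radial one. The images of the dyadic cubes of side $2^{-j}$ partition $\Omega$ into \emph{cells} of level $j$. Let $\Pi_j$ be the orthogonal projection of $L^2(\Omega)$ onto the functions that are polynomials of degree at most $\lceil\alpha\rceil$ on each such cell. It has a bounded kernel, so it also acts on finite signed measures. Put $\Delta_0\coloneqq\Pi_0$ and $\Delta_j\coloneqq\Pi_j-\Pi_{j-1}$.

Let $\mathbf v$ be the vector of monomials on $\R^m$ of degree less than $\beta$. For a bandwidth $h$, set
\[
v_t\coloneqq\mathbf v\Big(\frac{Z_t-x}h\Big)\one\{Z_t\in\cN,\ |Z_t-x|\le h\},\quad
S_h\coloneqq\sum_tv_tv_t^\top,\quad w_t\coloneqq\mathbf v(0)^\top S_h^{-1}v_t,
\]
and let $\widehat\rP^h\coloneqq\sum_tw_t\delta_{X_{t+1}}$ be the local polynomial estimator. Define
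\begin{equation}\label{eq:est}
\widehat p\coloneqq\sum_{j=0}^J\Delta_j\widehat\rP^{h_j},\qquad
h_j\coloneqq\Big(\frac{2^{jd}}T\Big)^{1/(2\beta+m)},\qquad
J\coloneqq\Big\lfloor\frac{\log_2T}{2\alpha+d+m\alpha/\beta}\Big\rfloor .
\end{equation}
This function integrates to one. If some $S_{h_j}$ is singular, or if $\widehat p$ takes a negative value, let $\widehat\rP_x$ be uniform on $\Omega$; otherwise let it have density $\widehat p$. Denote its quantile function by $\widehat\Q_T(\cdot|x)$. Unlike the first estimator, this one uses knowledge of $\Omega$, $\alpha$, and $\beta$.

In practice, $\mu_d$ is replaced by the uniform distribution $\mu_d^{(k)}$ on a grid of $k$ points of $\B$. Given a probability measure $\widetilde\rP$ on $\overline\Omega$, take an optimal coupling $(U_k,Y_k)$ of $\mu_d^{(k)}$ and $\widetilde\rP$ and set $\widetilde\Q^{(k)}(u)\coloneqq\Ex[Y_k\mid U_k=u]$, as GHY do. Assume that $\delta_k\coloneqq W_\infty(\mu_d^{(k)},\mu_d)\le1/2$. Let $d_{\rm BLC}(\mu_d^{(k)},\mu_d)$ be the supremum of $|\int f\dd(\mu_d^{(k)}-\mu_d)|$ over convex $1$-Lipschitz functions $f$ on $\B$.

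\begin{lemma}\label{lem:grid}
Let $\rP\in\cP$, let $\tau$ be admissible, and let $\mathcal K\subset\B\setminus\{0\}$ be compact. With $q$ as in Theorem~\ref{thm:stab},
\begin{align*}
\int_{\tau\B}|\widetilde\Q^{(k)}-\Q|^2\dd\mu_d^{(k)}&\lesssim W_q^2(\widetilde\rP,\rP)+\delta_k\log(1/\delta_k),\\
\int_{\mathcal K}|\widetilde\Q^{(k)}-\Q|^2\dd\mu_d^{(k)}&\lesssim W_q^2(\widetilde\rP,\rP)+d_{\rm BLC}(\mu_d^{(k)},\mu_d).
\end{align*}
\end{lemma}

The upper bounds below are proved by bounding $\E W_q^2$. Those on $\tau\B$ therefore hold for the grid versions too, with these additional terms. On $\mathcal K$, the additional term is the one in GHY.

\subsection{Consistency rates}
We first improve the bound for the estimator of GHY.

\begin{theorem}\label{thm:NW}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:design} hold with $\beta=2$ and any $\alpha>0$, and let $p_1$ be $L$-Lipschitz on $\cN$. Let $K\ge0$ be bounded and compactly supported, with $\int K=1$ and $\int vK(v)\dd v=0$. Fix $x\in\cN$ and an admissible $\tau$. As $h\to0$ and $n\coloneqq Th^m\to\infty$,
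\[
\E\int_{\tau\B}|\widehat\Q_T^{\rm NW}(u|x)-\Q(u|x)|^2\dd\mu_d(u)\lesssim h^4+
\begin{cases}n^{-1}\log n&\text{if }d=2,\\ n^{-2/d}&\text{if }d\ge3.\end{cases}
\]
\end{theorem}

The bound of GHY has $h^2$ in place of $h^4$. Its stochastic term is $n^{-1/2}$ for $d<4$, $n^{-1/2}\log n$ for $d=4$, and $n^{-2/d}$ for $d>4$.

\subsection{Minimax rates}
Our main result identifies the optimal rate as
\[
R_T\coloneqq\begin{cases}
T^{-2\beta/(2\beta+m)}&\text{if }(d-2)\beta<m,\\
T^{-2/d}\log T&\text{if }(d-2)\beta=m,\\
T^{-2(\alpha+1)/(2\alpha+d+m\alpha/\beta)}&\text{if }(d-2)\beta>m.
\end{cases}
\]

\begin{theorem}\label{thm:minimax}
Let $d\ge2$, $\ell\ge1$, and $\alpha,\beta>0$. The following hold for all large $T$.
\begin{enumerate}
\item[(i)] For every admissible $\tau$,
\[
\sup_{\mathbf X\in\mathcal M}\ \sup_{x\in\cN}\ \E\int_{\tau\B}|\widehat\Q_T(u|x)-\Q(u|x)|^2\dd\mu_d(u)\lesssim R_T .
\]
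For $\tau=1$ and arbitrary convex $\Omega$, the left side is $\lesssim R_T^{1-\eps}$ for every $\eps\in(0,1)$.
\item[(ii)] Suppose that $\cN\subset\Omega^\ell$ and that $L$ exceeds a constant depending on $\Omega$ and $\ell$. For every $x\in\cN$ and every Borel set $\cU\subset\B$ with nonempty interior,
\[
\inf_{\widehat\Q}\ \sup_{\mathbf X\in\mathcal M}\ \E\int_{\cU}|\widehat\Q(u)-\Q(u|x)|^2\dd\mu_d(u)\gtrsim R_T,
\]
where the infimum is over all estimators.
\end{enumerate}
\end{theorem}

In particular, including the median in the loss does not change the rate.

\begin{remark}
The upper bound also holds at a random current value. Suppose that $\mathbf X$ takes values in $\Omega$ and $\cN=\Omega^\ell$. Given the sample, $Z_{T+\ell+1}$ has a density bounded by $L^\ell$. Integrating (i) over $x$ shows that the risk of $\widehat\Q_T(\cdot|Z_{T+\ell+1})$ is $\lesssim R_T$. It is thus enough to leave the last $\ell$ observations out of the estimation sample.
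\end{remark}

\begin{remark}
For independent data, the two exponents in $R_T$ appear, up to logarithmic factors, in the rates of \citet{TY} for conditional distributions under H\"older integral probability metrics. The idea of smoothing each resolution level separately also comes from that line of work. Our Wasserstein bounds follow the approach of \citet{NWB}, and a multilevel lower bound is used in a different critical case by \citet{PMK}. The passage from distributions to center-outward quantiles requires Theorems~\ref{thm:reg} and~\ref{thm:stab}.
\end{remark}

\appendix
\section{Appendix: Proofs}
We use the following known results. We also use the standard fact that $\varphi-\varphi(0)$ depends continuously, in the uniform norm, on $\rP$ in the weak topology.
\begin{enumerate}
\item[(F1)] \citep{BGH20,BG} If $L^{-1}\le p\le L$ on $\Omega$, then $\partial\varphi(0)$ is Lebesgue-null, and $\Q$ is a homeomorphism from $\B\setminus\{0\}$ onto $\Omega\setminus\partial\varphi(0)$ with inverse $\F$. It is a $C^1$ diffeomorphism if $p$ is H\"older continuous. In the Alexandrov sense, $\det D^2\varphi=a_d|u|^{1-d}/p(\nabla\varphi)$.
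\item[(F2)] (\citealp{Caf90}; \citealp[Chapters 2 and 4]{Fig17}) Let $w$ be a bounded convex Alexandrov solution of $\det D^2w=f\asymp1$ in a ball. A \emph{contact set} of $w$, that is, the set where it agrees with a supporting affine function, is either a point or has no extreme point in the ball. Given a modulus of strict convexity, $w$ satisfies interior $C^{1,\gamma}$ estimates for some $\gamma>0$, and interior $C^{2,\gamma}$ estimates if $f\in C^\gamma$, $0<\gamma<1$. Monge--Amp\`ere measures converge weakly under locally uniform convergence. If two convex functions, continuous up to the boundary of a bounded convex domain, have the same Monge--Amp\`ere measure and are ordered on the boundary, they are ordered inside.
\item[(F3)] Let $w$ be the Brenier potential between two H\"older densities, bounded away from zero, on bounded convex domains. Up to the boundary, $w$ is of class $C^{1,\delta}$ \citep{Caf92} and $W^{2,1+\delta}$ \citep{SY} for some $\delta\in(0,1)$. It is $C^2$ if both boundaries are $C^{1,1}$ \citep{CLW}. For arbitrary convex domains it is $C^{1,1-\eps}$ for every $\eps\in(0,1)$ \citep{CT}. The norms are bounded in terms of the domains, the exponents, and the lower bounds and H\"older norms of the densities.
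\end{enumerate}
The $C^{1,1-\eps}$ estimate is needed only for Theorem~\ref{thm:stab}(iii) and the last sentence of Theorem~\ref{thm:minimax}(i). We write $\Ex$ for expectations over couplings, $\E$ for expectations over the sample, and $\mathsf M$ for the Hardy--Littlewood maximal operator.

\subsection{Regularity}
In this subsection and the next, we may assume $\alpha\le1$. We translate $\Omega$ so that $0\in\partial\varphi(0)$, and we take $\varphi(0)=0$. Then $\varphi\ge0$, $\psi\ge0$, and $\{\psi=0\}=\partial\varphi(0)$.

\subsubsection{Proof of Theorem~\ref{thm:reg}}
Assume first that $\rP\in\cP$, and put $\Omega_\lambda\coloneqq\{y\in\Omega:\psi(y)<\lambda\}$.

\medskip\noindent{\it Step 1: A monotonicity formula.}
Let $U\sim\mu_d$, $Y=\Q(U)$, and
\[
H\coloneqq U\cdot Y=\varphi(U)+\psi(Y),\qquad a\coloneqq U^\top D^2\varphi(U)U,\qquad b\coloneqq Y^\top D^2\psi(Y)Y .
\]
The two Hessians are inverse to each other, so $ab\ge H^2$. Let $f(t)\coloneqq(1-t/\lambda)_+^2$ and $V(\lambda)\coloneqq\Ex f(H)$. Then $V(\lambda)\le\rP(\Omega_\lambda)$ and $\lambda V'(\lambda)=\Ex[-f'(H)H]$.

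Along a ray $u=re$ we have $r\partial_rH=H+a$, and $r$ is uniform under $\mu_d$. Integrating by parts in $r$, and dropping the nonpositive boundary term, gives
\[
\Ex[-f'(H)(H+a)]\le V(\lambda).
\]
Almost every ray $y=se$, $s>0$, misses the convex null set $\partial\varphi(0)$ and meets $\Omega$ in a possibly empty interval $(0,s_e)$. On it, $s\partial_sH=H+b$. The same integration by parts, now against $s^{d-1}\dd s$, gives $\int_\Omega-f'(H)(H+b)\dd y\le d\int_\Omega f(H)\dd y$. Both integrands are nonnegative and vanish outside $\Omega_\lambda$. Hence
\[
\Ex[-f'(H)(H+b)]\le NV(\lambda),\qquad N=N(\lambda)\coloneqq d\,\sup_{\Omega_\lambda}p\big/\inf_{\Omega_\lambda}p .
\]
Multiply these two displays by $N$ and $1/N$, add them, and use $Na+b/N\ge2H$. We obtain
\begin{equation}\label{eq:mono}
\lambda V'(\lambda)\le\frac{N(\lambda)}{N(\lambda)+1}\,V(\lambda).
\end{equation}
For $\lambda_1\coloneqq2\diam\Omega$ we have $V(\lambda_1)\ge1/4$. Since $N\le dL^2$, it follows that $V(\lambda)\gtrsim\lambda^\kappa$ for $\lambda\le\lambda_1$, where $\kappa\coloneqq dL^2/(1+dL^2)<1$.

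\medskip\noindent{\it Step 2: The upper bound.}
By John's lemma, $z+\mathcal O\subset\Omega_\lambda\subset z+d\mathcal O$ for a centered ellipsoid $\mathcal O$ with semi-axes $l_1\ge\dots\ge l_d$ along orthonormal vectors $e_i$. Put $v\coloneqq l_1\cdots l_d\gtrsim V(\lambda)$ and $\rho\coloneqq l_1^d/v\ge l_1/l_d$. Since $0\le\psi<\lambda$ on $z+\mathcal O$, convexity gives $|\F\cdot e_i|\le2\lambda/l_i$ on $z+\mathcal O/2$, a set of probability $\gtrsim v$. On the other hand, for $0<s\le t$,
\[
\mu_d\{|u\cdot e_1|\le s,\ |u|\le t\}\le\int_0^t\min(1,Cs/r)\dd r\lesssim s\,(1+\log(t/s)).
\]
Taking $s=2\lambda/l_1$ and $t=2\sqrt d\,\lambda/l_d$ yields
\begin{equation}\label{eq:slab}
v^{1+1/d}\rho^{1/d}=v\,l_1\lesssim\lambda\,(1+\log\rho).
\end{equation}
As $\rho\lesssim1/v\lesssim\lambda^{-\kappa}$, we get $\diam\Omega_\lambda\lesssim\lambda^\gamma$ with $\gamma\coloneqq(1-\kappa)/2$. The origin lies in the closure of every $\Omega_\lambda$, so $|y|\lesssim\psi(y)^\gamma$ on $\Omega$. Together with $\psi(\Q(u))\le|u||\Q(u)|$, this gives
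\begin{equation}\label{eq:crude}
|\Q(u)|\lesssim|u|^{\gamma/(1-\gamma)},\qquad0\le\varphi(u)\lesssim|u|^{1/(1-\gamma)} .
\end{equation}

So far the constants depend only on $\Omega$ and the bounds on $p$. A measurable density between $L^{-1}$ and $L$ is an $L^1$ limit of Lipschitz densities between $(2L)^{-1}$ and $2L$. Along a subsequence their medians converge, and the second bound in \eqref{eq:crude} passes to the limit. Hence $\varphi$ is differentiable at the origin. By (F1), $\Q$ is then continuous and injective on $\B$, with image $\Omega\cup\{\Q(0)\}$. The image is open by invariance of domain, so it equals $\Omega$. This proves~(i).

Return to $\rP\in\cP$. The diameter bound gives $N(\lambda)\le d+C\lambda^{\alpha\gamma}$, so \eqref{eq:mono} yields $v\gtrsim V(\lambda)\gtrsim\lambda^{d/(d+1)}$. Now \eqref{eq:slab} gives $\rho^{1/d}\lesssim1+\log\rho$. Thus $\rho\lesssim1$ and $l_1\lesssim\lambda/v\lesssim\lambda^{1/(d+1)}$. We may therefore take $\gamma=1/(d+1)$ in \eqref{eq:crude}:
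\begin{equation}\label{eq:upper}
|\Q(u)|\lesssim|u|^{1/d},\qquad0\le\varphi(u)\lesssim|u|^{1+1/d}.
\end{equation}

\medskip\noindent{\it Step 3: Blow-ups are strictly convex.}
For $0<r\le1$, the function $\varphi^r(u)\coloneqq r^{-d-1}\varphi(r^du)$ satisfies \eqref{eq:upper} and
\begin{equation}\label{eq:resc}
\det D^2\varphi^r=a_d|u|^{1-d}/p(r\nabla\varphi^r).
\end{equation}
If $\rP_n\in\cP$ and $r_n\to0$, a subsequence of $\varphi_n^{r_n}$ converges locally uniformly on $\R^d$. Call the limit $\Phi$ a \emph{blow-up}. It is convex, $0\le\Phi\lesssim|u|^{1+1/d}$, and $\det D^2\Phi=c|u|^{1-d}$ for a constant $c>0$.

No contact set of $\Phi$ contains a line, since otherwise all subgradients would lie in a hyperplane. Every contact set thus has an extreme point. By (F2), a contact set that is not a point has the origin as its only extreme point, and is therefore a cone. As $\partial\Phi(0)=\{0\}$, it must be $\Sigma\coloneqq\{\Phi=0\}$.

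Suppose that $\Sigma\ne\{0\}$. Since this cone contains no line, the convex hull of its unit vectors has a nonzero point of least norm. The direction $e$ of that point lies in $\Sigma$, and $e\cdot u>0$ on $\Sigma\setminus\{0\}$. As $\Phi$ vanishes on $\R_+e$, every $y\in\partial\Phi(u)$ satisfies $y\cdot e\le0$, so $\Phi$ is nonincreasing in the direction $e$. If $y\cdot e=0$, the ray $u+\R_+e$ lies in a contact set, and hence $u\in\Sigma$. By compactness, there is $\delta>0$ such that
\[
y\cdot e\le-2\delta\qquad\text{whenever }y\in\partial\Phi(u),\quad\tfrac12\le|u|\le1,\quad u\cdot e\le0 .
\]
Write $u=(u',t)$ with $t=u\cdot e$. For $|u|=1$ and $t\ge0$,
\[
\Phi(u',-t)\ge\Phi(u',-t/2)+\delta t\ge\Phi(u',t)+\delta t .
\]
The first and last expressions agree for $t=0$. They are convex functions with the same Monge--Amp\`ere measure, because $|u|^{1-d}$ is invariant under the reflection. By (F2), they are ordered throughout the half ball. At $u'=0$ we get $\delta t\le\Phi(0,-t)\lesssim t^{1+1/d}$, which fails for small $t$. Hence $\Phi$ is strictly convex.

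\medskip\noindent{\it Step 4: The lower bound and the Hessian.}
We claim that $\varphi(u)\gtrsim|u|^{1+1/d}$. Otherwise $\varphi_n^{r_n}(e_n)\to0$ for some $\rP_n\in\cP$, $r_n\le1$, and unit vectors $e_n$. Convexity gives $\varphi^{sr}(e)\le s^{-1}\varphi^r(e)$ for $s\le1$. Multiplying $r_n$ by factors that tend to zero slowly enough, we obtain a blow-up vanishing at a unit vector, contrary to Step~3. The claim gives $|\Q(u)|\ge\varphi(u)/|u|\gtrsim|u|^{1/d}$. It also bounds the support function of $\Omega$ from below, so $B_c\subset\Omega$.

Every locally uniform limit on $\B$ of the functions $\varphi^r$, with $\rP\in\cP$ and $r\le1$, is either a blow-up or, by compactness of $\cP$, a function of the same family. All these limits are strictly convex. The family therefore has a common modulus of strict convexity on each compact subset of $\B$. The $C^{1,\gamma}$ estimate in (F2) makes the right side of \eqref{eq:resc} uniformly H\"older on compact subsets of $\B\setminus\{0\}$. The $C^{2,\gamma}$ estimate, with a smaller $\gamma$, then bounds $\varphi^r$ there, and \eqref{eq:resc} gives $D^2\varphi^r\asymp\mathrm I$. Scaling back proves (ii) for $\tau<1$. Equivalently,
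\begin{equation}\label{eq:hess}
D^2\psi(y)\asymp|y|^{d-1}\mathrm I\qquad\text{on }\Q(\tau\B).
\end{equation}
These estimates also show that convergence to a blow-up holds in $C^1_{\rm loc}(\R^d)$ and $C^2_{\rm loc}(\R^d\setminus\{0\})$, both for the potentials and for their conjugates.

\medskip\noindent{\it Step 5: The boundary.}
Let $\zeta\in C_c^\infty(B_{1/2})$ equal one on $B_{1/4}$, let $\varphi_s$ be a mollification of $\varphi$ at scale $s$, and put $\bar\varphi\coloneqq\varphi+\zeta(\varphi_s-\varphi)$. By Step~4, $D^2\varphi_s\gtrsim\mathrm I$ on $B_{1/2}$, and $\varphi_s\to\varphi$ in $C^2(B_{1/2}\setminus B_{1/4})$, uniformly over $\cP$. For a fixed small $s$, $\bar\varphi$ is therefore uniformly convex and bounded in $C^{2,\gamma}$ on $B_{3/4}$.

For every $y$, the strictly convex functions $\varphi(u)-u\cdot y$ and $\bar\varphi(u)-u\cdot y$ have the same local minimizers in $\overline{\B}\setminus B_{1/2}$. Hence $\nabla\bar\varphi(\B)=\Omega$, and the conjugate $\bar\psi$ equals $\psi$ outside $\Q(B_{1/2})$. The map $\nabla\bar\psi$ transports $p$ to the density $p(\nabla\bar\varphi)\det D^2\bar\varphi$ on $\B$. This density equals $a_d|u|^{1-d}$ outside $B_{1/2}$, and it is H\"older and bounded below on $\B$, uniformly over $\cP$. So (F3) applies to $\bar\psi$. In view of \eqref{eq:hess}, its bounds hold for $\psi$ as well. If $\partial\Omega$ is $C^{1,1}$, the $C^2$ bound and the Monge--Amp\`ere equation give $D^2\bar\psi\asymp\mathrm I$. This proves (ii) and \eqref{eq:hess} for $\tau=1$.\hfill$\square$

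\subsubsection{The duality gap}
Define $G(u,z)\coloneqq\varphi(u)+\psi(z)-u\cdot z\ge0$. For $y=\Q(u)$, it equals $\psi(z)-\psi(y)-\nabla\psi(y)\cdot(z-y)$.

\begin{lemma}\label{lem:G}
Let $\rP\in\cP$, $u\in\B$, $y=\Q(u)$, and $z\in\overline\Omega$.
\begin{enumerate}
\item[(a)] If $\tau$ is admissible and $|u|<\tau$, then $G(u,z)\asymp(|y|+|z|)^{d-1}|z-y|^2$.
\item[(b)] $G(u,z)\le M(y)|z-y|^2$, where $\|M\|_{L^{1+\delta}(\Omega)}\lesssim1$ and $\delta$ is as in {\rm(F3)}.
\item[(c)] If $|u|\ge3/4$ and $\eps\in(0,1)$, then $|z-y|^{2+\eps}\lesssim G(u,z)\lesssim|z-y|^{2-\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\int_0^1(1-t)|y+t(z-y)|^{d-1}\dd t\asymp(|y|+|z|)^{d-1}$. Taylor's formula and \eqref{eq:hess} give the claim if the segment $[y,z)$ lies in $\Q(\frac{1+\tau}2\B)$. This always holds for $\tau=1$. For $\tau<1$ it holds when $|z-y|\le c$, by the uniform continuity of $\F$. When $|z-y|>c$, both sides are of order one, since $G(u,\cdot)$ is bounded and increases along the segment.

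(b) Let $r=|z-y|$. The maximum of a nonnegative convex function on a ball is at most $2^d$ times its mean on the doubled ball. If $2r\le\dist(y,\partial\Omega)$, Taylor's formula thus gives $G\lesssim r^2\,\mathsf M(\one_\Omega|D^2\psi|)(y)$. Otherwise $G\lesssim r^{1+\delta}\lesssim r^2\dist(y,\partial\Omega)^{\delta-1}$. Both factors multiplying $r^2$ are bounded in $L^{1+\delta}(\Omega)$.

(c) The upper bound is the $C^{1,1-\eps}$ estimate. For the lower bound, let $\bar G$ be the gap of $(\bar\varphi,\bar\psi)$ and consider the convex set $\{z\in\Omega:\bar G(u,z)<\lambda\}$, of volume $v$, for small $\lambda$. As in Step~2, $\nabla\bar\psi$ maps half its John ellipsoid into a box of volume $\lesssim\lambda^d/v$. Since $\det D^2\bar\psi\gtrsim1$, we get $v\lesssim\lambda^{d/2}$. The set also contains a ball of radius $\gtrsim\lambda^{1/(2-\eps')}$, for any $\eps'\in(0,1)$. Its diameter is therefore $\lesssim\lambda^{d/2-(d-1)/(2-\eps')}\le\lambda^{1/(2+\eps)}$ if $\eps'$ is small. Finally, $\bar G=G$ for $|z-y|\le c$, and larger distances are handled as in (a).
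\end{proof}

\subsection{Stability}
Let $\tilde\varphi,\tilde\psi$ be the potentials of $\widetilde\rP$. Take a $W_2$-optimal coupling $(Y,Y')$ of $\rP$ and $\widetilde\rP$, and put $U\coloneqq\F(Y)$ and $\widetilde Y\coloneqq\widetilde\Q(U)$. Thus $Y'$ and $\widetilde Y$ have the same law. The cost $G$ differs from $\frac12|u-z|^2$ by a function of $u$ plus a function of $z$, so
\begin{equation}\label{eq:Gamma}
\Gamma(\widetilde\rP)\coloneqq\Ex\,G(U,\widetilde Y)=\min\Big\{\int G\dd\pi:\ \pi\text{ couples }\mu_d\text{ and }\widetilde\rP\Big\}.
\end{equation}
With $S\coloneqq\max(|Y|,|Y'|)$, define
\[
\cE(r)\coloneqq r^{1-d}\,\Ex\big[G(U,\widetilde Y)\one\{|Y|<r\}\big],\qquad
\cD(r)\coloneqq\Ex\big[|Y'-Y|^2\min(S/r,r/S)\big].
\]
We shall show that $\cE$ decays from one scale to the next, up to an error $\cD$. This is first proved for the linearized equation.

\subsubsection{Two decay estimates}
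\begin{lemma}\label{lem:lin}
Let $\Psi\in C^2(\R^d)$ satisfy $D^2\Psi\asymp|y|^{d-1}\mathrm I$, and put $A\coloneqq(D^2\Psi)^{-1}$. Let $f\in H^1(B_1)$ satisfy $\int_{B_1}|y|^{1-d}|\nabla f|^2\lesssim1$, and put $\xi\coloneqq A\nabla f$. Suppose that $\int\xi\cdot\nabla\zeta=0$ for every $\zeta\in C_c^\infty(B_{1/2})$ that is constant near the origin. Then
\[
\int_{B_r}|\xi|^2\le Cr^\eta\qquad(0<r\le1/4),
\]
where $C$ and $\eta>0$ depend only on $d$ and the implicit constants.
\end{lemma}

\begin{proof}
Consider the energy $\int_{B_{1/2}}\nabla w^\top A\nabla w$. The test functions in the statement are dense, in energy, among the $w\in H_0^1(B_{1/2})$ of finite energy. Indeed, using a cutoff, replace $w$ on $B_s$ by its mean over $B_{2s}\setminus B_s$. By Poincar\'e's inequality on that annulus, the energy of the change is $\lesssim\int_{B_{2s}}|y|^{1-d}|\nabla w|^2\to0$. The result can then be smoothed away from the origin. Consequently, $f$ is the unique minimizer of the energy in $f+H_0^1(B_{1/2})$.

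Let $\Psi_i$ be a mollification of $\Psi$ at scale $1/i$, and $A_i\coloneqq(D^2\Psi_i)^{-1}$. Then $A_i\asymp(|y|+1/i)^{1-d}\mathrm I$, and $A_i\to A$ locally uniformly off the origin. Let $f_i$ minimize the energy with coefficients $A_i$ in $f+H_0^1(B_{1/2})$. Its energy is at most $\int_{B_{1/2}}\nabla f^\top A_i\nabla f$, which tends to the energy of $f$ by dominated convergence. By lower semicontinuity and uniqueness, $f_i\to f$ weakly in $H^1(B_{1/2})$. Hence $A_i\nabla f_i\to\xi$ weakly in $L^2$ away from the origin, and it suffices to prove the bound for the fields $\Xi\coloneqq A_i\nabla f_i$.

Such a field is smooth and divergence free. Moreover, $\Xi=(\nabla w)\circ\nabla\Psi_i$ with $w\coloneqq f_i\circ(\nabla\Psi_i)^{-1}$. So $D\Xi$ is the product of a symmetric matrix and a positive definite one, and its eigenvalues are real. Therefore
\[
\sum_{a,b}\partial_a\partial_b(\Xi_a\Xi_b)=\operatorname{tr}\big((D\Xi)^2\big)\ge0 .
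\]
Test this inequality against $\chi(y/r)$, where $0\le\chi\in C_c^\infty(B_2)$ equals $4-|y|^2$ on $B_1$. For $r\le1/4$, we find
\[
\int_{B_r}|\Xi|^2\le C_0\int_{B_{2r}\setminus B_r}|\Xi|^2,\qquad\text{hence}\qquad
\int_{B_r}|\Xi|^2\le\frac{C_0}{C_0+1}\int_{B_{2r}}|\Xi|^2 .
\]
At $r=1/4$, the first inequality and the energy bound give $\int_{B_{1/4}}|\Xi|^2\lesssim1$. Iterating the second completes the proof.
\end{proof}

\begin{lemma}\label{lem:decay}
There are $\theta,\delta\in(0,1)$, depending only on $\cP$, with the following property. If $r\le\delta$, $\cE(r)\le\delta r^{d+2}$, and $\cD(r)\le\delta\cE(r)$, then $\cE(\theta r)\le\cE(r)/2$.
\end{lemma}

\begin{proof}
Fix $\theta\le1/12$, to be chosen at the end. Suppose that, for each $\delta=1/n$, the statement fails for some $\rP_n$, $\widetilde\rP_n$, and $r_n$. Rescale by setting
\[
(y,\tilde y,y')\coloneqq(Y,\widetilde Y,Y')/r_n,\qquad u\coloneqq U/r_n^d,
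\]
and let $\nu_n$ be $r_n^{-d}$ times the joint law of these variables. Write $\varphi_n,\psi_n,\tilde\varphi_n,\tilde\psi_n,G_n$ for the potentials and the gap in the new variables, divided by $r_n^{d+1}$. With $s\coloneqq\max(|y|,|y'|)$, our assumptions become
\begin{equation}\label{eq:small}
0<\eps_n^2\coloneqq\int_{|y|<1}G_n(u,\tilde y)\dd\nu_n\to0,\qquad
\int|y'-y|^2\min(s,1/s)\dd\nu_n=o(\eps_n^2).
\end{equation}
Along a subsequence, $\varphi_n$ converges to a blow-up $\Phi$, and $\psi_n$ to its conjugate $\Psi$, with $D^2\Psi\asymp|y|^{d-1}\mathrm I$. The density of $y$ under $\nu_n$ converges uniformly on $B_1$ to a constant $p_\infty\in[L^{-1},L]$. Lemma~\ref{lem:G}(a) is invariant under the rescaling.

\medskip\noindent{\it Step 1: Compactness.}
For $y\in B_1$ and $u=\nabla\psi_n(y)$, put
\[
f_n(y)\coloneqq\frac{\tilde\varphi_n(u)-\varphi_n(u)}{\eps_n},\qquad\xi_n(y)\coloneqq\frac{\tilde y-y}{\eps_n},
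\]
and choose the additive constant in $\tilde\varphi_n$ so that $\int_{B_1}f_n=0$. Then $\nabla f_n=D^2\psi_n\,\xi_n$ a.e. By \eqref{eq:hess} and Lemma~\ref{lem:G}(a),
\[
\int_{B_1}|y|^{1-d}|\nabla f_n|^2\asymp\int_{B_1}|y|^{d-1}|\xi_n|^2\lesssim1 .
\]
Along a further subsequence, $f_n\to f$ weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$. The limit obeys the same weighted bound, and $\xi_n\to\xi\coloneqq(D^2\Psi)^{-1}\nabla f$ weakly in $L^2$ away from the origin.

Since $\eps_nf_n\to0$ in $L^2(B_1)$, the convex functions $\tilde\varphi_n$ converge to $\Phi$ locally in measure, hence locally uniformly, on the open set $\nabla\Psi(B_1)$. As $\Phi$ is $C^1$, their subgradients converge locally uniformly there. As $\Phi$ is strictly convex, the maximizers of the concave functions $u\mapsto u\cdot z-\tilde\varphi_n(u)$ converge to $\nabla\Psi(z)$, uniformly for $|z|\le3/4$. Therefore
\begin{equation}\label{eq:unif}
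\sup_{B_{3/4}}|\tilde\psi_n-\psi_n|\to0,\qquad
\operatorname*{ess\,sup}_{\min(|y|,|\tilde y|)\le3/4}|\tilde y-y|\to0 .
\end{equation}

\medskip\noindent{\it Step 2: The limit equation.}
Let $\zeta\in C_c^\infty(B_{1/2})$ be constant near the origin. By \eqref{eq:unif}, for large $n$ the difference $\zeta(\tilde y)-\zeta(y)$ vanishes unless $y$ lies in a fixed compact subset of $B_1\setminus\{0\}$, and
\begin{equation}\label{eq:weak}
\eps_n^{-1}\big(\zeta(\tilde y)-\zeta(y)\big)=\xi_n\cdot\int_0^1\nabla\zeta\big(y+t(\tilde y-y)\big)\dd t\ \longrightarrow\ \xi\cdot\nabla\zeta
\end{equation}
weakly in $L^2(B_1)$. If $\zeta(y')\ne\zeta(y)$, then $s$ is bounded away from zero and $\min(|y|,|y'|)<1/2$. If $\min(|y|,|y'|)<1/2$ and $s\ge1$, then $|y'-y|^2/s\ge1/4$. If $s<1$, then $G_n(u,y')\lesssim s|y'-y|^2$. Thus \eqref{eq:small} implies
\begin{equation}\label{eq:data}
\int|\zeta(y')-\zeta(y)|^2\dd\nu_n+\nu_n\{|y|\ge1,\ |y'|<\tfrac12\}+\int_{s<1}G_n(u,y')\dd\nu_n=o(\eps_n^2).
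\end{equation}
By the Cauchy--Schwarz inequality on $\{|y|<1\}$, it follows that $\int(\zeta(y')-\zeta(y))\dd\nu_n=o(\eps_n)$. Since $y'$ and $\tilde y$ have the same distribution under $\nu_n$, \eqref{eq:weak} gives $\int\xi\cdot\nabla\zeta=0$. Hence Lemma~\ref{lem:lin} applies to $f$.

\medskip\noindent{\it Step 3: Localized optimality.}
Take $\zeta\in C_c^\infty(B_{3\theta})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{2\theta}$, and $|\nabla\zeta|\le2/\theta$. By Fenchel's inequality, for every $z$,
\[
(\psi_n-\tilde\psi_n)(z)\le G_n(u,z)+(\tilde\varphi_n-\varphi_n)(u),
\]
with equality at $z=\tilde y$. The function $\zeta\cdot(\psi_n-\tilde\psi_n)$ has the same $\nu_n$-integral at $\tilde y$ as at $y'$. On $\{|y|<1\}$, use the equality for the first integral and the inequality for the second. By \eqref{eq:unif} and \eqref{eq:data}, the set $\{|y|\ge1\}$ contributes nothing to the first for large $n$, and $o(\eps_n^2)$ to the second. The term containing $G_n(u,y')$ is also $o(\eps_n^2)$. Since $\zeta(\tilde y)=1$ for $|y|<\theta$ and large $n$, we obtain
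\[
\int_{|y|<\theta}G_n(u,\tilde y)\dd\nu_n\le\eps_n\int_{|y|<1}f_n(y)\big(\zeta(y')-\zeta(\tilde y)\big)\dd\nu_n+o(\eps_n^2).
\]
By \eqref{eq:weak}, \eqref{eq:data}, and the strong convergence of $f_n$, the right side divided by $\eps_n^2$ tends to $-p_\infty\int f\,\xi\cdot\nabla\zeta$. By Step~2, we may subtract from $f$ its mean over $B_{3\theta}\setminus B_{2\theta}$. Poincar\'e's inequality and Lemma~\ref{lem:lin} then bound the limit by
\[
C\|\nabla f\|_{L^2(B_{3\theta})}\|\xi\|_{L^2(B_{3\theta})}\lesssim\theta^{d-1}\int_{B_{3\theta}}|\xi|^2\lesssim\theta^{d-1+\eta}.
\]
Thus $\limsup_n\cE(\theta r_n)/\cE(r_n)\le C\theta^\eta$, where $C$ and $\eta$ depend only on $\cP$. Choosing $\theta$ with $C\theta^\eta<1/2$ gives a contradiction.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:stab}}
We first show that, for admissible $\tau$,
\begin{equation}\label{eq:core}
\int_{\tau\B}|\widetilde\Q-\Q|^2\dd\mu_d\lesssim W_2^2(\widetilde\rP,\rP)+\Gamma(\widetilde\rP).
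\end{equation}
Take $\theta,\delta$ from Lemma~\ref{lem:decay}, decreasing $\delta$ so that $B_\delta\subset\Q(B_{1/2})$. Let $r_j\coloneqq\theta^j\delta$, and let $j_*\le\infty$ be the first $j\ge0$ with $\cE(r_j)>\delta r_j^{d+2}$. For $j<j_*$, either the lemma applies, or $\cE(r_{j+1})\le\theta^{1-d}\cE(r_j)\le\theta^{1-d}\delta^{-1}\cD(r_j)$. In both cases, $\cE(r_{j+1})\le\frac12\cE(r_j)+C\cD(r_j)$. Since $\sum_j\min(S/r_j,r_j/S)\lesssim1$, summation gives
\[
\sum_{j\le j_*}\cE(r_j)\lesssim\cE(r_0)+\sum_j\cD(r_j)\lesssim\Gamma(\widetilde\rP)+W_2^2(\widetilde\rP,\rP).
\]
Now split $\Ex[|\widetilde Y-Y|^2\one\{|U|<\tau\}]$ and use Lemma~\ref{lem:G}(a). The event $\{|Y|\ge r_0\}$ contributes $\lesssim\Gamma(\widetilde\rP)$. For $j<j_*$, the event $\{r_{j+1}\le|Y|<r_j\}$ contributes $\lesssim\cE(r_j)$. If $j_*<\infty$ and $r=r_{j_*}$, then $|\widetilde Y-Y|^2\lesssim r^2+r^{1-d}G(U,\widetilde Y)$ on $\{|Y|<r\}$. This event contributes $\lesssim r^{d+2}+\cE(r)\lesssim\cE(r)$, by the definition of $j_*$. This proves \eqref{eq:core}.

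By \eqref{eq:Gamma}, Lemma~\ref{lem:G}(b), and H\"older's inequality for a $W_q$-optimal coupling,
\begin{equation}\label{eq:GW}
\Gamma(\widetilde\rP)\lesssim W_q^2(\widetilde\rP,\rP),
\end{equation}
where $q/2$ is conjugate to the integrability exponent of $M$. This gives (ii). If $\partial\Omega$ is $C^{1,1}$, Lemma~\ref{lem:G}(a) allows $q=2$, which gives the upper bound in (i). The lower bound holds because $(Y,\widetilde Y)$ is a coupling. Finally, Lemma~\ref{lem:G}(a) and (c) give $\Gamma\lesssim W_2^{2-\eps}$, while (c) and Jensen's inequality give $\Ex[|\widetilde Y-Y|^2\one\{|U|\ge3/4\}]\lesssim\Gamma^{2/(2+\eps)}$. With \eqref{eq:core} for $\tau=3/4$, this proves (iii).\hfill$\square$

\subsubsection{Proof of Lemma~\ref{lem:grid}}
Write $\delta=\delta_k$. Let $(\varphi_k,\psi_k)$ be optimal dual potentials for $(\mu_d^{(k)},\widetilde\rP)$, with $\varphi_k(u)=\sup_{y\in\overline\Omega}\{u\cdot y-\psi_k(y)\}$ on $\R^d$. Extend $\varphi$ to $\R^d$ in the same way. Both functions have their subgradients in $\overline\Omega$, and $Y_k\in\partial\varphi_k(U_k)$. Take $U\sim\mu_d$ with $|U-U_k|\le\delta$.

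We need an oscillation bound of the type used by \citet{CDM}. Let $w$ be $\varphi$ or $\varphi_k$, and let $\Lambda$ be its distributional Laplacian. After subtracting a supporting affine function at $u$, the mean of $w$ over $\partial B_r(u)$ is convex in $r$, vanishes at $0$, and has left derivative $cr^{1-d}\Lambda(B_r(u))$. It is therefore at most $cr^{2-d}\Lambda(B_r(u))$. Bounding the slopes on $\overline{B_\delta(u)}$ by the maximum on $B_{2\delta}(u)$, and that by the mean on $B_{4\delta}(u)$, we get $\diam\partial w(\overline{B_\delta(u)})\lesssim\delta^{1-d}\Lambda(B_{4\delta}(u))$. Since $w$ is Lipschitz, $\Lambda(B_r)\lesssim r^{d-1}$. Fubini's theorem and a dyadic decomposition give
\[
\Ex\,\diam\partial w\big(\overline{B_\delta(U)}\big)\lesssim\delta\int_{B_3}(|v|+\delta)^{1-d}\dd\Lambda(v)\lesssim\delta\log(1/\delta).
\]
Hence $\Ex|Y_k-\nabla\varphi_k(U)|+\Ex|\Q(U_k)-\Q(U)|\lesssim\delta\log(1/\delta)$. By boundedness, the same holds for the second moments.

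The law $\bar\rP$ of $\nabla\varphi_k(U)$ has quantile function $\nabla\varphi_k$. As $G$ is $2$-Lipschitz in $z$, \eqref{eq:Gamma} gives $\Gamma(\bar\rP)\le\Gamma(\widetilde\rP)+2W_1(\bar\rP,\widetilde\rP)$. The first claim follows from \eqref{eq:core}, applied to $\bar\rP$ with $(1+\tau)/2$ in place of $\tau$, together with \eqref{eq:GW} and Jensen's inequality. (If $\tau<1$ and $\delta>(1-\tau)/2$, the claim is trivial.)

For the second claim, $u\cdot z\le\varphi_k(u)+\psi_k(z)$, with equality at $(U_k,Y_k)$. Therefore
\[
\Ex\,G(U_k,Y_k)=\int(\varphi-\varphi_k)\dd\mu_d^{(k)}+\int(\psi-\psi_k)\dd\widetilde\rP
\le\Gamma(\widetilde\rP)+\int(\varphi-\varphi_k)\dd(\mu_d^{(k)}-\mu_d).
\]
The last integral is $\lesssim d_{\rm BLC}(\mu_d^{(k)},\mu_d)$, and $G(u,z)\gtrsim|z-\Q(u)|^2$ for $u\in\mathcal K$. Apply \eqref{eq:GW} and Jensen's inequality again.\hfill$\square$

\subsection{Convergence rates}
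\subsubsection{Wasserstein distances and resolution levels}
Each cell of level $j$ has diameter $\lesssim2^{-j}$ and contains a ball of radius $\gtrsim2^{-j}$. By equivalence of norms on polynomials, the kernel of $\Pi_j$ is $\lesssim2^{jd}$ in absolute value, and it vanishes unless both arguments lie in the same cell. So the $\Pi_j$ are uniformly bounded on every $L^q(\Omega)$. By Taylor's formula, $\|p-\Pi_jp\|_\infty\lesssim2^{-j\alpha}$ for densities in $\cP$.

Let $2\le q<\infty$, with conjugate exponent $q'$. For $f\in L^q(\Omega)$ with $\int f=0$, put $\|f\|_{-1,q}\coloneqq\sup\{\int fg:\|\nabla g\|_{q'}\le1\}$. For $\rP\in\cP$ and any $\widetilde\rP$ with a bounded density $\tilde p$ on $\Omega$,
\begin{equation}\label{eq:neg}
W_q(\widetilde\rP,\rP)\lesssim\|\tilde p-p\|_{-1,q},\qquad
\|f\|_{-1,q}^2\lesssim\sum_{j\ge0}4^{-j}\|\Delta_jf\|_q^2 .
\end{equation}

The first inequality goes back to \citet{Pey} and \citet{Led}. By the Hahn--Banach theorem, there is a field $v$ with $\|v\|_q=\|\tilde p-p\|_{-1,q}$ and $\int(\tilde p-p)g=\int v\cdot\nabla g$ for all smooth $g$. The path $p_t=(1-t)p+t\tilde p\ge(1-t)/L$ solves the continuity equation with velocity $v/p_t$. By \citet[Theorem~8.3.1]{AGS}, $W_q\lesssim\|v\|_q\int_0^1(1-t)^{1/q-1}\dd t$.

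For the second, take $g$ with mean zero and extend it to $\R^d$ with $\|g\|_{W^{1,q'}(\R^d)}\lesssim\|\nabla g\|_{q'}$. The operators $\Delta_j$ have norm $\lesssim1$ on $L^{q'}$. They have norm $\lesssim4^{-j}$ from $W^{2,q'}(\R^d)$ to $L^{q'}(\Omega)$, because the projections reproduce affine functions on each cell. Real interpolation gives $\sum_j4^j\|\Delta_jg\|_{q'}^2\lesssim\|g\|_{B^1_{q',2}}^2$, and $W^{1,q'}$ embeds in $B^1_{q',2}$ for $1<q'\le2$ \citep[Theorems 6.2.4 and 6.4.4]{BL}. Now apply the H\"older and Cauchy--Schwarz inequalities to $\int fg=\sum_j\int\Delta_jf\,\Delta_jg$.

\subsubsection{Proof of Theorem~\ref{thm:minimax}(i)}
By Theorem~\ref{thm:stab} and Jensen's inequality, it suffices to show that $\E W_q^2(\widehat\rP_x,\rP_x)\lesssim R_T$ for every $q\in[2,\infty)$. The choices in \eqref{eq:est} give $h_j\le1$ and
\begin{equation}\label{eq:tune}
\frac{2^{jd}}{Th_j^m}=h_j^{2\beta},\qquad h_J^\beta\asymp2^{-J\alpha},\qquad\sum_{j=0}^J4^{-j}h_j^{2\beta}\asymp R_T .
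\end{equation}
Indeed, the last sum is geometric, with first term $T^{-2\beta/(2\beta+m)}$ and ratio $4^{d\beta/(2\beta+m)-1}$.

Fix $h\le1$ and put $n=Th^m$. Since $\cN\cap B_h(x)$ contains a ball of radius $\gtrsim h$, we have $\E S_h\gtrsim n\mathrm I$. Let $\cG_h$ be the event that $S_h\ge cn\mathrm I$ and that at most $Cn$ of the $v_t$ are nonzero. For suitable constants, Assumption~\ref{ass:design} and Chebyshev's inequality give $\PP(\cG_h^c)\lesssim1/n$. On $\cG_h$,
\[
\Delta_j(\widehat\rP^h-\rP_x)=\Delta_j\sum_tw_t(\rP_{Z_t}-\rP_x)+\mathbf v(0)^\top S_h^{-1}\sum_tv_t\,\Delta_j(\delta_{X_{t+1}}-\rP_{Z_t}).
\]
The weights reproduce polynomials of degree less than $\beta$, and $\sum_t|w_t|\lesssim1$. So the first term is $\lesssim h^\beta$ uniformly.

By the Markov property, the last sum, evaluated at a fixed $y$, is a martingale. Its increments are $\lesssim2^{jd}$, with conditional variances $\lesssim2^{jd}\one\{v_t\ne0\}$. Keep only the terms with the first $\lfloor Cn\rfloor$ nonzero $v_t$. This predictable truncation changes nothing on $\cG_h$. By the martingale form of Rosenthal's inequality \citep[Theorem~21.1]{Bur}, the truncated sum has $L^q(\PP)$ norm $\lesssim(n2^{jd})^{1/2}+2^{jd}$. Integrating over $y$, we obtain, for $2^{jd}\le n$,
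\begin{equation}\label{eq:level}
\Big(\E\big[\one_{\cG_h}\|\Delta_j(\widehat\rP^h-\rP_x)\|_q^q\big]\Big)^{1/q}\lesssim h^\beta+(2^{jd}/n)^{1/2}.
\end{equation}
For $h=h_j$, the right side is $2h_j^\beta$.

Let $\cG\coloneqq\bigcap_{j\le J}\cG_{h_j}$. Then $\PP(\cG^c)\lesssim\sum_j(Th_j^m)^{-1}\lesssim h_0^{2\beta}\lesssim R_T$. The ranges of the $\Pi_j$ are nested. Hence $\Delta_j(\widehat p-p(\cdot|x))$ equals $\Delta_j(\widehat\rP^{h_j}-\rP_x)$ for $j\le J$, and $-\Delta_jp(\cdot|x)$ for $j>J$. By \eqref{eq:neg}, \eqref{eq:tune}, and \eqref{eq:level},
\[
\E\big[\one_{\cG}\|\widehat p-p(\cdot|x)\|_{-1,q}^2\big]\lesssim\sum_{j\le J}4^{-j}h_j^{2\beta}+4^{-J(1+\alpha)}\lesssim R_T .
\]

It remains to bound the probability that $\widehat p$ takes a negative value. On the range of $\Pi_j$, $\|\cdot\|_\infty\lesssim2^{jd/s}\|\cdot\|_s$ for every $s\ge2$. By \eqref{eq:level} with exponent $s$, the $L^s(\PP)$ norm of $\one_\cG\|\widehat p-p(\cdot|x)\|_\infty$ is $\lesssim2^{J(d/s-\alpha)}$. Markov's inequality gives $\PP(\cG\cap\{\inf\widehat p<0\})\lesssim2^{J(d-s\alpha)}\lesssim1/T$ for $s$ large enough. Since $W_q\le\diam\Omega$, the result follows from \eqref{eq:neg}.\hfill$\square$

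\subsubsection{Proof of Theorem~\ref{thm:NW}}
Write $\widehat\rP=\widehat\rP_x^{\rm NW}$ and $K_t=K((Z_t-x)/h)$. For small $h$, $K_t\ne0$ implies $Z_t\in\cN$. Let $\cG$ be the event that $\sum_tK_t\ge cn$ and that at most $Cn$ of the $K_t$ are nonzero. As above, $\PP(\cG^c)\lesssim1/n$, and the loss is bounded. On $\cG$, Taylor's formula gives
\[
\sup_y\Big|\frac{\sum_tK_t\,(p(y|Z_t)-p(y|x))}{\sum_tK_t}\Big|\lesssim h^2+\frac1n\Big|\sum_tK_t(Z_t-x)\Big| .
\]
The last sum has mean $O(nh^2)$, because $p_1$ is Lipschitz and $\int vK=0$, and variance $O(nh^2)$. Let $J$ now be the largest integer with $2^{Jd}\le n$. The martingale argument behind \eqref{eq:level} gives
\[
\E\big[\one_\cG\|\Delta_j(\widehat\rP-\rP_x)\|_q^2\big]\lesssim h^4+2^{jd}/n\qquad(j\le J).
\]
With $\Pi_J$ in place of $\Delta_j$, it gives $\E[\one_\cG\|\Pi_J\widehat\rP\|_q^2]\lesssim1$.

Let $\bar\rP$, with density $\bar p$, spread the mass of $\widehat\rP$ uniformly within each cell of level $J$. Then $W_q(\widehat\rP,\bar\rP)\lesssim2^{-J}$. Also, $\bar p$ is the cellwise mean of $\Pi_J\widehat\rP$, so Poincar\'e's inequality on the cells gives $\|\bar p-\Pi_J\widehat\rP\|_{-1,q}\lesssim2^{-J}\|\Pi_J\widehat\rP\|_q$. Applying the first part of \eqref{eq:neg} to $\bar\rP$ and the second to $\Pi_J\widehat\rP-p(\cdot|x)$, we get
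\[
\E\big[\one_\cG W_q^2(\widehat\rP,\rP_x)\big]\lesssim4^{-J}+\sum_{j\le J}4^{-j}\big(h^4+2^{jd}/n\big).
\]
This has the stated order, and Theorem~\ref{thm:stab}(ii) concludes.\hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm:minimax}(ii)}
\noindent{\it Step 1: The processes.}
Let $p_0$ be the constant density on $\Omega$ and $\Q_0$ its quantile function. Choose a closed cube $I$ in the open set $\Q_0(\operatorname{int}\cU)$. Uniform convergence of potentials implies uniform convergence on $I$ of the gradients of their conjugates. Hence, for distributions in $\cP$ with density uniformly close enough to $p_0$,
\begin{equation}\label{eq:loc}
\Q(u)\in I\quad\Longrightarrow\quad u\in\cU .
\end{equation}

Let $e$ be a compactly supported tensor-product Daubechies wavelet with more than $\alpha+2$ derivatives, and put $e_{ji}(y)\coloneqq2^{jd/2}e(2^jy-i)$ for $j\ge0$ and $i\in\mathbb Z^d$. These functions are orthonormal, have mean zero, and satisfy $\|\nabla\sum a_{ji}e_{ji}\|_2^2\lesssim\sum4^ja_{ji}^2$ \citep{Mey}. Keep those with $j\le J$ that are supported in $I$, where $J$ and $h_j$ are as in \eqref{eq:est}. There are $\asymp2^{jd}$ of them at each level $j\ge j_0$, for a fixed $j_0$. Let $b\in C_c^\infty(\R^m)$ equal one for $|z|\le1/2$ and vanish for $|z|\ge1$. For signs $\sigma=(\sigma_{ji})$ and a small constant $\kappa>0$, define
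\[
p_\sigma(y|z)\coloneqq p_0+\kappa\sum_{j,i}\sigma_{ji}\,h_j^\beta\,b\Big(\frac{z-x}{h_j}\Big)2^{-jd/2}e_{ji}(y),\qquad y\in\Omega,\ z\in\Omega^\ell .
\]

In $y$, the sum has $C^\alpha$ norm $\lesssim\sum_jh_j^\beta2^{j\alpha}\lesssim1$, by \eqref{eq:tune}. In $z$, it has the form $\sum_ja_jh_j^\beta b((z-x)/h_j)$ with bounded $a_j$. Write $\beta=\beta_0+\beta_1$, with $\beta_0$ an integer and $0<\beta_1\le1$. The derivatives of order at most $\beta_0$ are $\lesssim\sum_jh_j^{\beta_1}\lesssim1$. Consider two points at distance $s$. The terms with $h_j\le s$ have derivatives of order $\beta_0$ summing to $O(s^{\beta_1})$. For the other terms, the derivatives of order $\beta_0+1$ are $O(s^{\beta_1-1})$ and are supported in the annuli $h_j/2\le|z-x|\le h_j$. These annuli have bounded overlap, since $h_j$ is geometric. So the $C^\beta$ norm is $\lesssim1$ as well.

For small $\kappa$, the $p_\sigma$ are thus transition densities satisfying Assumption~\ref{ass:smooth} and \eqref{eq:loc}. The $\ell$-step transition density of $Z_t$ is $(1+O(\kappa))p_0^\ell$ on $\Omega^\ell$. By Doeblin's condition there is a stationary law, and its density has the same form. The $\ell$-step operator then has norm $O(\kappa)\le1/2$ on centered square-integrable functions, so the variance bound holds with constant $4\ell$. Hence these stationary processes belong to $\mathcal M$.

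\medskip\noindent{\it Step 2: Separation.}
Let $\Q_\sigma$ be the quantile function of $p_\sigma(\cdot|x)$. Given $\sigma$ and $\sigma'$, put
\[
\theta_{ji}\coloneqq\kappa(\sigma_{ji}-\sigma'_{ji})h_j^\beta2^{-jd/2},\qquad
g\coloneqq\sum4^{-j}\theta_{ji}e_{ji},\qquad\Theta\coloneqq\sum4^{-j}\theta_{ji}^2 .
\]
Then $\|\nabla g\|_2^2\lesssim\Theta$, and $g$ vanishes outside $I$. By \eqref{eq:loc},
\[
\Theta=\int g\,\big(p_\sigma(\cdot|x)-p_{\sigma'}(\cdot|x)\big)=\int_\cU\big(g(\Q_\sigma)-g(\Q_{\sigma'})\big)\dd\mu_d .
\]
Use the pointwise inequality $|g(y)-g(y')|\lesssim|y-y'|\,(\mathsf M|\nabla g|(y)+\mathsf M|\nabla g|(y'))$. Since both densities are bounded, the maximal theorem bounds the last integral by $C\|\nabla g\|_2\|\Q_\sigma-\Q_{\sigma'}\|_{L^2(\cU,\mu_d)}$. Therefore
\begin{equation}\label{eq:sep}
\int_\cU|\Q_\sigma-\Q_{\sigma'}|^2\dd\mu_d\gtrsim\Theta=4\kappa^2\sum_{j,i}4^{-j}h_j^{2\beta}2^{-jd}\,\one\{\sigma_{ji}\ne\sigma'_{ji}\}.
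\end{equation}

\medskip\noindent{\it Step 3: Testing.}
Suppose that $\sigma$ and $\sigma'$ differ in one coordinate $(j,i)$. By the chain rule and the $\chi^2$ bound, the Kullback--Leibler divergence between the two laws of the sample is
\[
\lesssim\kappa^2+T\kappa^2h_j^{m+2\beta}2^{-jd}=2\kappa^2,
\]
where the first term accounts for the law of $Z_1$. For small $\kappa$, their total variation distance is at most $1/2$. We conclude by Assouad's method \citep[Section~2.7]{Tsy}. Given $\widehat\Q$, choose $\hat\sigma$ minimizing $\|\widehat\Q-\Q_{\hat\sigma}\|_{L^2(\cU,\mu_d)}$, so that $\|\widehat\Q-\Q_\sigma\|\ge\frac12\|\Q_{\hat\sigma}-\Q_\sigma\|$. When $\sigma$ is drawn uniformly, each coordinate of $\hat\sigma$ is wrong with probability at least $1/4$. By \eqref{eq:sep} and \eqref{eq:tune}, the average risk is $\gtrsim\sum_{j=j_0}^J4^{-j}h_j^{2\beta}\asymp R_T$.\hfill$\square$

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
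\bibitem[Ambrosio et~al.(2008)]{AGS} Ambrosio, L., Gigli, N., and Savar\'e, G. (2008). \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser.
\bibitem[Balakrishnan and Manole(2025)]{BM} Balakrishnan, S. and Manole, T. (2025). Stability bounds for smooth optimal transport maps and their statistical implications. arXiv:2502.12326.
\bibitem[Bergh and L\"ofstr\"om(1976)]{BL} Bergh, J. and L\"ofstr\"om, J. (1976). \emph{Interpolation Spaces}. Springer.
\bibitem[Burkholder(1973)]{Bur} Burkholder, D.~L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42.
\bibitem[Caffarelli(1990)]{Caf90} Caffarelli, L.~A. (1990). A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity. \emph{Ann. of Math.}, 131:129--134.
\bibitem[Caffarelli(1992)]{Caf92} Caffarelli, L.~A. (1992). Boundary regularity of maps with convex potentials. \emph{Comm. Pure Appl. Math.}, 45:1141--1151.
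\bibitem[Carlier et~al.(2016)]{CCG} Carlier, G., Chernozhukov, V., and Galichon, A. (2016). Vector quantile regression: an optimal transport approach. \emph{Ann. Statist.}, 44:1165--1192.
\bibitem[Carlier et~al.(2025)]{CDM} Carlier, G., Delalande, A., and M\'erigot, Q. (2025). Quantitative stability of the pushforward operation by an optimal transport map. \emph{Found. Comput. Math.}, 25.
\bibitem[Chen et~al.(2021)]{CLW} Chen, S., Liu, J., and Wang, X.-J. (2021). Global regularity for the Monge--Amp\`ere equation with natural boundary condition. \emph{Ann. of Math.}, 194:745--793.
\bibitem[Chernozhukov et~al.(2017)]{CGHH} Chernozhukov, V., Galichon, A., Hallin, M., and Henry, M. (2017). Monge--Kantorovich depth, quantiles, ranks and signs. \emph{Ann. Statist.}, 45:223--256.
\bibitem[Collins and Tong(2025)]{CT} Collins, T.~C. and Tong, F. (2025). Boundary regularity of optimal transport maps on convex domains. arXiv:2507.05395.
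\bibitem[Daskalopoulos and Savin(2009)]{DS} Daskalopoulos, P. and Savin, O. (2009). On Monge--Amp\`ere equations with homogeneous right-hand sides. \emph{Comm. Pure Appl. Math.}, 62:639--676.
\bibitem[Deb et~al.(2021)]{DGS} Deb, N., Ghosal, P., and Sen, B. (2021). Rates of estimation of optimal transport maps using plug-in estimators via barycentric projections. \emph{Adv. Neural Inf. Process. Syst.}, 34.
\bibitem[del Barrio and Gonz\'alez-Sanz(2023)]{BG} del Barrio, E. and Gonz\'alez-Sanz, A. (2023). Regularity of center-outward distribution functions in non-convex domains. arXiv:2303.16862.
\bibitem[del Barrio et~al.(2020)]{BGH20} del Barrio, E., Gonz\'alez-Sanz, A., and Hallin, M. (2020). A note on the regularity of optimal-transport-based center-outward distribution and quantile functions. \emph{J. Multivariate Anal.}, 180:104671.
\bibitem[del Barrio et~al.(2022)]{BGH22} del Barrio, E., Gonz\'alez-Sanz, A., and Hallin, M. (2022). Nonparametric multiple-output center-outward quantile regression. arXiv:2204.11756.
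\bibitem[Figalli(2017)]{Fig17} Figalli, A. (2017). \emph{The Monge--Amp\`ere Equation and Its Applications}. European Mathematical Society.
\bibitem[Figalli(2018)]{Fig18} Figalli, A. (2018). On the continuity of center-outward distribution and quantile functions. \emph{Nonlinear Anal.}, 177:413--421.
\bibitem[Goldman and Otto(2020)]{GO} Goldman, M. and Otto, F. (2020). A variational proof of partial regularity for optimal transportation maps. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 53:1209--1233.
\bibitem[Gonz\'alez-Sanz et~al.(2025)]{GHY} Gonz\'alez-Sanz, A., Hallin, M., and Yao, Y. (2025). Nonparametric vector quantile autoregression. arXiv:2510.03166.
\bibitem[Guan and Ni(2017)]{GN} Guan, P. and Ni, L. (2017). Entropy and a convergence theorem for Gauss curvature flow in high dimension. \emph{J. Eur. Math. Soc.}, 19:3735--3761.
\bibitem[Hallin et~al.(2021)]{HBCM} Hallin, M., del Barrio, E., Cuesta-Albertos, J., and Matr\'an, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach. \emph{Ann. Statist.}, 49:1139--1165.
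\bibitem[H\"utter and Rigollet(2021)]{HR} H\"utter, J.-C. and Rigollet, P. (2021). Minimax estimation of smooth optimal transport maps. \emph{Ann. Statist.}, 49:1166--1194.
\bibitem[Koenker and Xiao(2006)]{KX} Koenker, R. and Xiao, Z. (2006). Quantile autoregression. \emph{J. Amer. Statist. Assoc.}, 101:980--990.
\bibitem[Ledoux(2017)]{Led} Ledoux, M. (2017). On optimal matching of Gaussian samples. \emph{Zap. Nauchn. Sem. POMI}, 457:226--264.
\bibitem[Letrouit and M\'erigot(2024)]{LM} Letrouit, C. and M\'erigot, Q. (2024). Gluing methods for quantitative stability of optimal transport maps. arXiv:2411.04908.
\bibitem[Manole et~al.(2024)]{MBNW} Manole, T., Balakrishnan, S., Niles-Weed, J., and Wasserman, L. (2024). Plugin estimation of smooth optimal transport maps. \emph{Ann. Statist.}, 52:966--998.
\bibitem[McCann(1995)]{McC} McCann, R.~J. (1995). Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.}, 80:309--323.
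\bibitem[Meyer(1992)]{Mey} Meyer, Y. (1992). \emph{Wavelets and Operators}. Cambridge University Press.
\bibitem[Niles-Weed and Berthet(2022)]{NWB} Niles-Weed, J. and Berthet, Q. (2022). Minimax estimation of smooth densities in Wasserstein distance. \emph{Ann. Statist.}, 50:1519--1540.
\bibitem[Park et~al.(2026)]{PMK} Park, S., Moon, K.-S., and Kim, H. (2026). Minimax rates for conditional generative learning under Wasserstein loss. arXiv:2610.35490.
\bibitem[Peyre(2018)]{Pey} Peyre, R. (2018). Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.}, 24:1489--1501.
\bibitem[Savin and Yu(2020)]{SY} Savin, O. and Yu, H. (2020). Global $W^{2,1+\eps}$ estimates for Monge--Amp\`ere equation with natural boundary condition. \emph{J. Math. Pures Appl.}, 137:275--289.
\bibitem[Tang and Yang(2025)]{TY} Tang, R. and Yang, Y. (2025). Minimax optimal rates for regression on manifolds and distributions. arXiv:2506.07504.
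\bibitem[Tsybakov(2009)]{Tsy} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\end{thebibliography}

\end{document}
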